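# Determinant-maximizing ranks and the best efficiency guarantee for rank tests of multivariate independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shi, Drton, Hallin and Han obtained Chernoff–Savage and Hodges–Lehmann bounds for transport-based rank tests of independence against generalized Konijn alternatives. Their bounds require elliptical marginals and a symmetric standardized mixing matrix. We remove both restrictions and determine the best efficiency that a rank test can guarantee relative to Wilks' test. If $K$ is the standardized mixing matrix and $\mu_j$ are its eigenvalues, that efficiency is $\varrho=\sum_j(\operatorname{Re}\mu_j)^2/\|(K+K')/2\|_{\rm F}^2$. One exactly distribution-free, affine-invariant van der Waerden test guarantees $\varrho$ for every $K$ and all marginals with finite variance and Fisher information. No test based on any notion of ranks guarantees more. A Chernoff–Savage theorem is therefore possible if and only if $K$ is a normal matrix. The optimal test uses ranks that maximize the determinant of the cross-covariance between the sample and a grid. Whitening by the sample covariance is no substitute: it can give efficiency arbitrarily close to zero when $\varrho=1$. The Spearman version of the new test guarantees $9\varrho/16$. We also compute the exact Hodges–Lehmann constant of the original center-outward Spearman test under symmetric mixing of arbitrary standardized marginals.

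## 1. Introduction

In univariate location models, exact validity through ranks costs little. The asymptotic relative efficiency (ARE) of Wilcoxon's test with respect to Student's is at least 0.864 (Hodges and Lehmann, 1956), and that of the normal-score test is at least one (Chernoff and Savage, 1958). Neither result restricts the shape of the density.

This paper looks for guarantees of the same generality when testing independence between random vectors of dimensions $d_1$ and $d_2$. The benchmark is the Gaussian likelihood ratio test of Wilks (1935). The alternatives, which go back to Konijn (1956), mix two independent vectors linearly through matrices $M_1$ and $M_2$.

### 1.1. Efficiency bounds for tests of multivariate independence

Hallin and Paindaveine (2008) proved both types of bound for the tests of Taskinen, Kankainen and Oja (2004), under elliptical marginals and symmetric mixing. Shi, Drton, Hallin and Han (2025), henceforth SDHH, constructed exactly distribution-free tests from center-outward ranks. Their Proposition 4.4 assumes elliptical marginals whose covariances satisfy
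$$\Sigma_1M_2'=M_1\Sigma_2. \tag{1}$$
It bounds the ARE below by one for van der Waerden scores, and by a constant $\Omega(d_1,d_2)\ge 9/16$ for Spearman scores.

Deb, Bhattacharya and Sen (2021) allow transport directly to a Gaussian measure, as we do below. They obtain Chernoff–Savage bounds for two-sample and independence tests over structured families, such as elliptical laws and laws with independent components. For regression estimation, Ding, Jiang, Li and Xue (2026) give a distribution-uniform efficiency bound for transport ranks relative to least squares.

We allow arbitrary $M_1,M_2$ and all marginals with finite variance and Fisher information. Theorem 4.4 gives the lower bounds, and Theorem 4.5 shows that no rank test improves on the van der Waerden bound.

### 1.2. Affine-invariant transport ranks

The transport ranks of Chernozhukov et al. (2017) and Hallin et al. (2021) pair a sample with a grid so as to maximize the *trace* of their cross-covariance matrix. We maximize its *determinant*. This makes the ranks affine-invariant. More importantly, it forces the product of the two matrices that govern local power to be symmetric. Choosing a position by maximizing a determinant is a classical device in convex geometry (Lewis, 1979); we have not found it used to define ranks.

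### 1.3. A motivating example

Let $d_1=d_2=2$ and $\Sigma_1=\Sigma_2=I$, with $M_1=I$ and $M_2$ a rotation other than $\pm I$. Condition (1) fails. Nevertheless, our van der Waerden test has ARE at least one for all marginals. If one instead whitens the data and transports them to a Gaussian grid, the infimum of the ARE over these alternatives is zero (Proposition 4.6).

Now take $M_1=I$ and $M_2=2I$. Then no rank test dominates Wilks' test for all marginals. The best possible guarantee is $8/9$, and our test attains it.

### 1.4. Outline of the paper

Section 2 defines the ranks and Section 3 the tests. Section 4 states the efficiency results, and Section 5 concludes. All proofs are in Section 6. Throughout, $\|\cdot\|$ is the Euclidean or Frobenius norm, $\langle\cdot,\cdot\rangle$ its inner product, and $\succeq$ the positive semidefinite order.

## 2. Determinantal distribution functions and ranks

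### 2.1. Definitions

A *reference measure* is a spherical law $\nu$ on $\mathbb R^d$ with density $g(u)=g_0(\|u\|)$ and finite covariance $\sigma^2I$. The main examples are $N(0,I)$ and the spherical uniform law $\mathrm U_d$, whose radius is uniform on $[0,1]$ and for which $\sigma^2=1/(3d)$.

A *grid* is an array $u_1,\dots,u_n$ with sum zero whose empirical law converges to $\nu$ in $W_2$, that is, weakly and with second moments.

We use the theorem of Brenier (1991) and McCann (1995). For absolutely continuous $X$, there is an a.s. unique gradient of a convex function with $\nabla\Psi(X)\sim\nu$, the *Brenier map*. Its a.s. inverse is $\nabla\Psi^*$, where $\Psi^*$ is the convex conjugate. Under finite second moments, it gives the unique coupling that maximizes $E[U'X]$ subject to $U\sim\nu$.

A *ranking* is any measurable, possibly randomized, rule assigning a permutation $\pi$ to a sample $(X_i)_{i\le n}$, such that the relabelled sample $(X_{s(i)})_i$ receives $\pi\circ s$ in distribution. The *ordered sample* is $(X_{\pi^{-1}(j)})_j$. Given a grid, put $\hat U_i=u_{\pi(i)}$.

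The **determinantal ranking** chooses $\pi$ to maximize
$$\Big|\det\sum_{i=1}^n u_{\pi(i)}X_i'\Big|.$$
Three other rankings maximize $\sum_i u_{\pi(i)}'\hat LX_i$ for a matrix $\hat L$:

- the *raw* ranking has $\hat L=I$;
- the *whitened* ranking has $\hat L=\hat\Sigma^{-1/2}$, with $\hat\Sigma$ the sample covariance;
- the *relaxed determinantal* ranking takes the symmetric positive definite $\hat L$ minimizing
$$\max_\pi n^{-1}\sum_i u_{\pi(i)}'LX_i-\log\det L. \tag{2}$$

Ties are broken uniformly at random, and $\hat L=I$ whenever it is otherwise undefined. The relaxed ranking is meant for computation: (2) is convex, and each evaluation is one linear assignment problem. All efficiency results for the determinantal ranking hold for the relaxed one too.

### 2.2. Main properties

In this subsection $X\sim P$ is centered and absolutely continuous, with finite covariance $\Sigma$.

**Proposition 2.1.** *There is a map $F$ such that the couplings maximizing $|\det E[UX']|$ subject to $U\sim\nu$ are exactly $(OF(X),X)$, with $O$ orthogonal. It can be chosen so that $B=E[F(X)X']$ is symmetric positive definite. Then $F(x)=\nabla\Psi(B^{-1}x)$, where $\nabla\Psi$ is the Brenier map of $B^{-1}X$.*

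This $F$ is the *population map* of both determinantal rankings. The population maps of the raw and whitened rankings are $x\mapsto\nabla\Psi(Lx)$, where $\nabla\Psi$ is the Brenier map of $LX$, with $L=I$ and $L=\Sigma^{-1/2}$ respectively.

**Proposition 2.2.** *Let $X_1,X_2,\dots$ be i.i.d. with law $P$.*

*(i) For every ranking, $\pi$ is uniform and independent of the ordered sample.*

*(ii) The determinantal ranking is invariant under invertible affine maps of the data.*

*(iii) For each of the four rankings above, with its population map $F$,*
$$\min_{O\text{ orthogonal}}n^{-1}\sum_i\|\hat U_i-OF(X_i)\|^2\to0\quad\text{a.s.}$$

For elliptical $P$, the proof of Proposition 4.4 in SDHH identifies the raw population map with the whitened one. The latter is in general not a gradient unless $\Sigma$ is scalar, so we read their result as one about spherical or whitened marginals.

## 3. Rank-based tests for multivariate independence

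We observe i.i.d. pairs $(X_{1i},X_{2i})\in\mathbb R^{d_1}\times\mathbb R^{d_2}$, $i\le n$. Each block is ranked separately, with independent randomization, giving $\pi_1$ and $\pi_2$. A **rank test** is any sequence $\psi^{(n)}=\psi^{(n)}(\pi_1,\pi_2)\in[0,1]$, for any choice of rankings. By Proposition 2.2(i), it is exactly distribution-free under independence. All the tests proposed by SDHH are rank tests in this sense.

Given reference measures $\nu_1,\nu_2$ and one of the four rankings, consider
$$T^{(n)}=\frac1{\sigma_1^2\sigma_2^2}\Big\|n^{-1/2}\sum_i\hat U_{1i}\hat U_{2i}'\Big\|^2 .$$

**Lemma 3.1.** *Under independence, with marginals as in Section 2.2 and population maps $F_1,F_2$,*
$$T^{(n)}=\frac1{\sigma_1^2\sigma_2^2}\Big\|n^{-1/2}\sum_iF_1(X_{1i})F_2(X_{2i})'\Big\|^2+o_P(1).$$
*In particular, $T^{(n)}$ is asymptotically $\chi^2_{d_1d_2}$.*

Fix a level $\alpha\in(0,1)$ and reject for large $T^{(n)}$, using exact or chi-square critical values. With determinantal ranks, we write $\psi_{\rm vdW}$ for the test with $\nu_k=N(0,I)$ and $\psi_{\rm Sp}$ for the test with $\nu_k=\mathrm U_{d_k}$. Raw ranks with $\nu_k=\mathrm U_{d_k}$ give the Spearman test of SDHH.

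## 4. Local asymptotic powers

### 4.1. Generalized Konijn families

Let $\mathcal F$ be the class of centered laws with finite covariance and a density $f$ such that $\sqrt f\in H^1$. Let $\mathcal F(\Sigma)$ be the subclass with covariance $\Sigma$. For these laws $f\in W^{1,1}$, and the score $\varphi=-\nabla f/f$ is square-integrable, with $E\varphi(X)=0$ and $E[X\varphi(X)']=I$.

Take independent $X_k^*\sim P_k\in\mathcal F(\Sigma_k)$, $k=1,2$. Under the generalized Konijn alternative, the observations are copies of
$$\begin{pmatrix}X_1\\X_2\end{pmatrix}=\big((1-\delta)I+\delta K\big)\begin{pmatrix}X_1^*\\X_2^*\end{pmatrix},\qquad K=\begin{pmatrix}0&M_1\\M_2&0\end{pmatrix},\qquad \delta=\frac{\tau}{\sqrt n}. \tag{3}$$
SDHH also assume that $X_k^{*\prime}\varphi_k(X_k^*)$ has finite variance. The next lemma lets us drop that assumption.

**Lemma 4.1.** *Let $X\sim P\in\mathcal F$, and let $G$ be a matrix with $\varphi(X)'GX\in L^2$. The laws of $(I+\delta G)X$ are differentiable in quadratic mean at $\delta=0$, with score $\varphi(x)'Gx-\operatorname{tr}G$.*

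### 4.2. Limiting distributions and Pitman efficiencies

For a population map $F_k$, define
$$A_k=E[F_k(X_k^*)\varphi_k(X_k^*)'],\qquad B_k=E[F_k(X_k^*)X_k^{*\prime}].$$
Put $\ell(K)=\|M_1+M_2'\|^2$. For a block-diagonal positive definite $V=\operatorname{diag}(V_1,V_2)$, put $K_V=V^{-1/2}KV^{1/2}$. With $\Sigma=\operatorname{diag}(\Sigma_1,\Sigma_2)$, we call $K_\Sigma$ the *standardized mixing matrix*. Condition (1) says that it is symmetric.

The next statement adapts Theorem 4.3 of SDHH.

**Proposition 4.2.** *Under (3), $T^{(n)}$ and Wilks' statistic are asymptotically noncentral $\chi^2_{d_1d_2}$, with noncentrality parameters $\tau^2\lambda$ and $\tau^2\lambda_W$, where*
$$\lambda=\frac{\|\Delta\|^2}{\sigma_1^2\sigma_2^2},\qquad \Delta=A_1M_1B_2'+B_1M_2'A_2',\qquad \lambda_W=\ell(K_\Sigma). \tag{4}$$

When $\lambda_W>0$, the ARE with respect to Wilks' test is thus $\lambda/\lambda_W$. Let $\mu_j$ be the eigenvalues of $K$, with multiplicity, and define
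$$\lambda_*=2\sum_j(\operatorname{Re}\mu_j)^2,\qquad \varrho=\lambda_*/\lambda_W .$$

**Lemma 4.3.** *The infimum of $\ell(\Lambda K\Lambda^{-1})$ over invertible block-diagonal $\Lambda$ is $\lambda_*$, and so is $\inf_V\ell(K_V)$. Moreover $0\le\varrho\le1$, with $\varrho=1$ if and only if $K_\Sigma$ is normal, that is, commutes with its transpose.*

For a reference measure $\nu$, let
$$\bar g(u)=\int_{\|u\|}^\infty s\,g_0(s)\,ds,\qquad c=\int\sqrt{\bar g g},\qquad \kappa(\nu)=c^2/\sigma^2 .$$
We say that a law has a *Gaussian factor* if, after an invertible linear map, one coordinate is Gaussian and independent of the others.

**Theorem 4.4.** *For all $P_1,P_2\in\mathcal F$ and all $M_1,M_2$, the determinantal test satisfies*
$$\lambda\ge\kappa(\nu_1)\kappa(\nu_2)\lambda_* .$$
*In particular, if $\lambda_W>0$, the following hold.*

*(i) $\mathrm{ARE}(\psi_{\rm vdW})\ge\varrho$. If $\varrho>0$, equality requires both marginals to have a Gaussian factor.*

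*(ii) $\mathrm{ARE}(\psi_{\rm Sp})\ge\omega(d_1)\omega(d_2)\varrho\ge\frac9{16}\varrho$. Here $\omega(1)=\omega(2)=3\pi^2/32$, $\omega(3)=9\pi/32$, and*
$$\omega(d)=\frac34\Big(1+\frac{3a}2\Big)\Big(\frac{\Gamma(1+a)\Gamma(3/2)}{\Gamma(3/2+a)}\Big)^2,\qquad a=\frac2{d-3},\quad d\ge4 .$$
*No dimension-free constant larger than $9/16$ is valid.*

So whenever $K_\Sigma$ is normal, and in particular under (1), Wilks' test is dominated by $\psi_{\rm vdW}$ with no assumption on the shape of the marginals.

### 4.3. Optimality among all rank tests

Let $\beta(t)$ be the power of the level-$\alpha$ $\chi^2_{d_1d_2}$ test at noncentrality $t$. Fix $K$ and $\Sigma$ with $\lambda_W>0$. The *guaranteed power* of a test $\psi$ is
$$\underline\beta(\psi,\tau)=\inf_{P_k\in\mathcal F(\Sigma_k)}\ \liminf_{n\to\infty}E\,\psi^{(n)},$$
with the expectation taken under (3). Its *guaranteed efficiency* is the supremum of those $\eta\ge0$ such that $\underline\beta(\psi,\tau)\ge\beta(\eta\tau^2\lambda_W)$ for all $\tau>0$, and is zero if there are none. For the tests of Proposition 4.2, this is the infimum of the ARE over the marginals.

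**Theorem 4.5.** *Let $\psi$ be any rank test of asymptotic level at most $\alpha$.*

*(i) For all $\tau>0$, $\underline\beta(\psi,\tau)\le\Phi(\tau\sqrt{\lambda_*}-z_\alpha)$, where $\Phi$ is the standard normal distribution function and $\Phi(z_\alpha)=1-\alpha$.*

*(ii) The guaranteed efficiency of $\psi$ is at most $\varrho$. That of $\psi_{\rm vdW}$ equals $\varrho$.*

*(iii) Let $t>0$ and $\eta\in(0,1]$. The infimum of $\underline\beta(\psi,1)$ over all $(K,\Sigma)$ with $\lambda_W=t$ and $\varrho=\eta$ is at most $\beta(\eta t)$, with equality for $\psi_{\rm vdW}$.*

In (i) and (ii), the rankings and the test may be tailored to $K$ and $\Sigma$, whereas $\psi_{\rm vdW}$ uses neither. It follows that **a rank test with the Chernoff–Savage property for $(K,\Sigma)$ exists if and only if $K_\Sigma$ is normal**.

### 4.4. Raw and whitened ranks

When $\Sigma=I$, raw and whitened ranks have the same population maps, and hence the same local powers. They do not attain the optimal guarantee.

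**Proposition 4.6.** *Let $d_1=d_2=2$ and $\nu_k=N(0,I)$, and use raw or whitened ranks. Over $P_1=P_2\in\mathcal F(I)$, $M_1=I$, and rotations $M_2\ne\pm I$, the infimum of the ARE is zero. All these alternatives have $\varrho=1$.*

Under symmetric mixing, however, the Spearman test of SDHH keeps its bound $9/16$ without ellipticity, and its worst case can be computed exactly.

**Proposition 4.7.** *Over $P_k\in\mathcal F(I)$ and $M_1=M_2'\ne0$, the infimum of the ARE of the raw Spearman test is $\omega(d_1)\omega(d_2)$.*

For $d_1=d_2=2$ this is about $0.856$, against the elliptical value $\Omega(2,2)\approx0.913$.

## 5. Conclusion

For every generalized Konijn family, the efficiency that ranks can guarantee relative to Wilks' test is $\varrho$. A single affine-invariant test attains it in all families at once.

The upper bound concerns rank tests only; it does not apply, for instance, to the permutation version of Wilks' test. Theorem 4.4(i) concerns the new test, not the van der Waerden test of SDHH. Finally, we have not determined the exact worst case of the determinantal Spearman test in fixed dimensions, which may exceed the bound in Theorem 4.4(ii).

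## 6. Proofs

**Proof of Proposition 2.1.** The set $\mathcal C$ of matrices $E[UX']$, over all couplings, is compact, convex and invariant under left multiplication by orthogonal matrices.

It contains an invertible matrix. Indeed, let $a(u)$ and $b(x)$ be centered, bounded truncations of the identity such that $E[Ua(U)']$ and $E[b(X)X']$ are invertible. For small $\epsilon>0$, the coupling with density $1+\epsilon a(u)'b(x)$ relative to $\nu\otimes P$ gives $\epsilon E[Ua(U)']E[b(X)X']$.

Take a maximizing coupling, and rotate $U$ so that its matrix $B$ is symmetric positive definite. Differentiating $\log\det$ along segments of $\mathcal C$ gives
$$\operatorname{tr}(B^{-1}C)\le d\qquad\text{for all }C\in\mathcal C. \tag{5}$$
So the coupling maximizes $E[U'B^{-1}X]$, and it is given by the Brenier map of $B^{-1}X$.

Let another maximizer have matrix $\tilde B$. Rotate it so that $H=\tilde BB^{-1}$ is symmetric positive definite. Then $\det H=1$, and $\operatorname{tr}H\le d$ by (5), so $H=I$. The rotated coupling attains equality in (5), and therefore equals the Brenier coupling. ∎

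**Proof of Proposition 2.2.** Relabelling an i.i.d. sample by $s$ preserves its law, replaces $\pi$ by $\pi\circ s$, and leaves the ordered sample unchanged. This proves (i).

Since $\sum_iu_i=0$, an invertible affine map multiplies all the determinants by the same nonzero factor. This proves (ii).

For (iii), work on the almost sure event that the empirical law of $(F(X_i),X_i)$ converges in $W_2$. There are then permutations $\pi^0$ with $n^{-1}\sum_i\|u_{\pi^0(i)}-F(X_i)\|^2\to0$. The empirical laws of $(\hat U_i,F(X_i),X_i)$ are relatively compact in $W_2$, and every limit is the law of some $(U,F(X),X)$ with $U\sim\nu$. It suffices to show that $U=OF(X)$ for an orthogonal $O$.

For the determinantal ranking, comparison with $\pi^0$ gives $|\det E[UX']|\ge\det B$, and Proposition 2.1 applies. For the other rankings, suppose that $\hat L\to L$, where $L$ is $I$, $\Sigma^{-1/2}$ or $B^{-1}$ as appropriate. The same comparison gives $E[U'LX]\ge E[F(X)'LX]$, so $U=F(X)$.

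It remains to check that $\hat L\to B^{-1}$ for the relaxed ranking. The convex functions (2) converge pointwise to
$$\max_{\text{couplings}}E[U'LX]-\log\det L\ \ge\ \operatorname{tr}(LB)-\log\det L .$$
The right side is uniquely minimized at $B^{-1}$, where equality holds by (5). Pointwise convergence of convex functions is locally uniform, so the minimizers eventually exist and converge to $B^{-1}$. ∎

**Proof of Lemma 3.1.** Choose minimizers $O_k$ in Proposition 2.2(iii) as measurable functions of the ordered samples. Given both ordered samples, the two blocks are paired by a uniform permutation $\pi$. For fixed vector arrays $a_i,b_i$, with bars denoting averages, the permutation variance formula gives
$$E\Big\|n^{-1/2}\sum_ia_ib_{\pi(i)}'\Big\|^2\le n\|\bar a\|^2\|\bar b\|^2+\frac n{n-1}\,\overline{\|a\|^2}\ \overline{\|b\|^2}.$$
Apply this conditionally to the two terms of
$$\hat U_1\hat U_2'-O_1F_1(O_2F_2)'=(\hat U_1-O_1F_1)\hat U_2'+O_1F_1(\hat U_2-O_2F_2)' .$$
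All array means are $O_P(n^{-1/2})$. In each term, one mean square tends to zero and the other is bounded in probability. Finally, $O_1$ and $O_2$ do not affect the Frobenius norm. ∎

**Proof of Lemma 4.1.** Let $h=\sqrt f$. Define isometries of $L^2$ and a differential operator by
$$\mathcal U_th=|\det(I+tG)|^{-1/2}\,h\circ(I+tG)^{-1},\qquad \mathcal D_Gh=-(Gx)'\nabla h-\tfrac12(\operatorname{tr}G)h .$$
By assumption, $\mathcal D_Gh=\frac12(\varphi'Gx-\operatorname{tr}G)h$ is in $L^2$.

Put $h_\delta(x)=\zeta(\delta x)h(x)$, where $\zeta$ is smooth, compactly supported and equal to one on the unit ball. Since $\|x\|h\in L^2$, we have $\|h-h_\delta\|_{L^2}=o(\delta)$. As $h_\delta\in H^1$ has compact support,
$$\mathcal U_\delta h_\delta-h_\delta=\int_0^\delta\mathcal U_t\mathcal D_{G_t}h_\delta\,dt,\qquad G_t=(I+tG)^{-1}G=G+O(\delta).$$
The function $|\delta|\|x\|$ is uniformly bounded on the support of $h_\delta$ and tends to zero pointwise. Dominated convergence therefore gives $\mathcal D_{G_t-G}h_\delta\to0$ in $L^2$, uniformly in $|t|\le|\delta|$. It also gives $\mathcal D_Gh_\delta\to\mathcal D_Gh$. By strong continuity of $\mathcal U_t$, we obtain $\mathcal U_\delta h-h=\delta\mathcal D_Gh+o(\delta)$ in $L^2$. ∎

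**Proof of Proposition 4.2.** The statistics are invariant under rescaling of the data. We may thus replace the matrix in (3) by $I+\delta'K$, with $\delta'=\delta/(1-\delta)$. The score
$$s=\varphi_1'M_1X_2+\varphi_2'M_2X_1$$
is square-integrable by independence. Lemma 4.1 now gives local asymptotic normality (LAN) and contiguity.

By Le Cam's third lemma, $n^{-1/2}\sum_iF_1(X_{1i})F_2(X_{2i})'$ is asymptotically normal under the alternative. Its mean is $\tau E[sF_1F_2']=\tau\Delta$, and its entries are independent with variance $\sigma_1^2\sigma_2^2$. Lemma 3.1 and contiguity give the claim for $T^{(n)}$.

Wilks' statistic is $-n\log\det(I-\hat R\hat R')$, where $\hat R$ is the standardized sample cross-covariance. Under independence it equals $n\|\hat R\|^2+o_P(1)$. So it has the representation of Lemma 3.1 with $F_k(x)=\Sigma_k^{-1/2}x$ and $\sigma_k=1$. For this map, $A_k=\Sigma_k^{-1/2}$ and $B_k=\Sigma_k^{1/2}$. ∎

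**Proof of Lemma 4.3.** This is a block version of a theorem of Mirsky (1958), proved by the minimal-norm argument of Kempf and Ness (1979).

We have $\ell(K)=\|K\|^2+\operatorname{tr}K^2$ and $\lambda_*=\sum_j|\mu_j|^2+\operatorname{tr}K^2$. Schur's inequality states that $\|K\|^2\ge\sum_j|\mu_j|^2$, with equality exactly for normal matrices. Applied to the conjugates of $K$, it gives the lower bound and the assertions about $\varrho$.

Let $K_0$ have minimal norm in the closure of $\{\Lambda K\Lambda^{-1}\}$. This closure is invariant under block-diagonal conjugation. The matrix $H=K_0K_0'-K_0'K_0$ is block-diagonal, because the diagonal blocks of $K_0$ vanish. Hence
$$0=\frac d{dt}\|e^{tH}K_0e^{-tH}\|^2\Big|_{t=0}=2\|H\|^2 .$$
So $K_0$ is normal. It has the eigenvalues of $K$, whence $\ell(K_0)=\lambda_*$. Finally, every $\Lambda$ equals $OV^{-1/2}$ with $O$ block-diagonal and orthogonal, and $O$ does not affect $\ell$. ∎

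The next lemma is a weighted matrix form of the convexity argument that Gastwirth and Wolff (1968) used for the Chernoff–Savage inequality.

**Lemma 6.1.** *Let $X\sim P\in\mathcal F$ have Brenier map $\nabla\Psi$ to $\nu$. Then $A=E[\nabla\Psi(X)\varphi(X)']$ and $B=E[\nabla\Psi(X)X']$ are symmetric positive definite, and $A\succeq c^2B^{-1}$. If $\nu=N(0,I)$, $B=I$ and $A$ has eigenvalue one, then $P$ has a Gaussian factor.*

*Proof.* Write $D^2$ for the almost everywhere (Alexandrov) Hessian. We begin with an integration by parts. Let $\Xi$ be lower semicontinuous and convex. Let $0\le h\in W^{1,1}(\mathbb R^d)$ vanish a.e. outside the interior of the domain of $\Xi$, with $\int\|\nabla\Xi\|\|\nabla h\|<\infty$. We claim that
$$-\int\nabla\Xi\,\nabla h'\ \text{ is symmetric and }\ \succeq\int h\,D^2\Xi . \tag{6}$$

Suppose first that $\Xi$ is Lipschitz. Symmetry holds for $h\in C_c^\infty$ and extends by density. For a vector $v$, monotonicity of $\partial_v\Xi$ along $v$ and Fatou's lemma give
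$$-\int\partial_v\Xi\,\partial_vh=\lim_{t\downarrow0}\int h(x)\frac{\partial_v\Xi(x+tv)-\partial_v\Xi(x)}t\,dx\ge\int h\,v'D^2\Xi\,v .$$
In general, use the convex functions $\Xi_R(x)=\inf_z\{\Xi(z)+R\|x-z\|\}$, which are $R$-Lipschitz for large $R$. They coincide with $\Xi$ near every differentiability point where $\|\nabla\Xi\|<R$. Hence $\|\nabla\Xi_R\|\le\|\nabla\Xi\|$ a.e. on the domain. Dominated convergence and Fatou's lemma give (6).

Put $U=\nabla\Psi(X)$. Both laws are absolutely continuous, so almost surely $\Psi$ and $\Psi^*$ are twice differentiable at $X$ and $U$. Their subdifferentials are mutually inverse. Therefore $H=D^2\Psi(X)$ is invertible and $D^2\Psi^*(U)=H^{-1}$.

The function $\bar g$ has integral $\sigma^2$ and weak gradient $-ug(u)$, and it vanishes outside the convex hull of the support of $\nu$. So (6) applies to both $(\Psi,f)$ and $(\Psi^*,\bar g)$, with integrability following from Cauchy–Schwarz. Writing $w=\bar g/g$, we find that $A$ and $B$ are symmetric, and
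$$A\succeq E[H],\qquad B\succeq E[w(U)H^{-1}].$$
For all vectors $a,b$, it follows that
$$a'Aa+b'Bb\ge E\big[a'Ha+w(U)\,b'H^{-1}b\big]\ge2E\big[\sqrt{w(U)}\big]\,a'b=2c\,a'b. \tag{7}$$
Taking $b=ta$ for all $t>0$ shows that $A$ and $B$ are positive definite. Taking $b=cB^{-1}a$ gives $A\succeq c^2B^{-1}$.

In the Gaussian case, $\bar g=g$ and $c=1$. Suppose that $B=I$ and $Aa=a$ with $\|a\|=1$. Then (7) is an equality for $b=a$. Hence $Ha=a$ a.s. and $a'Ba=E[a'H^{-1}a]$.

Now $\Psi^*$ is finite on $\mathbb R^d$. Integration by parts with cutoffs shows that $B$ is the integral of $g$ against the distributional Hessian of $\Psi^*$, a positive semidefinite matrix measure. The singular part of that measure must therefore annihilate $a$. Thus $\partial_a\Psi^*$ has distributional gradient $a$. Consequently $\Psi^*(u)$ is a quadratic function of $a'u$ plus a function of the projection of $u$ on $a^\perp$, and $X=\nabla\Psi^*(U)$ has a Gaussian factor. ∎

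**Proof of Theorem 4.4.** By Proposition 2.1, $F_k$ is the Brenier map of $Y_k=B_k^{-1}X_k^*$, evaluated at $Y_k$. The score of $Y_k$ is $B_k\varphi_k(X_k^*)$. For $Y_k$, the two matrices of Lemma 6.1 are therefore $Q_k=A_kB_k$ and $I$. Hence
$$Q_k\text{ is symmetric and }Q_k\succeq c_k^2I .$$

Put $\Lambda_k=Q_k^{1/2}B_k^{-1}$. Then $A_k=Q_k^{1/2}\Lambda_k$ and $B_k'=\Lambda_k^{-1}Q_k^{1/2}$, so (4) becomes
$$\Delta=Q_1^{1/2}\big[\Lambda_1M_1\Lambda_2^{-1}+(\Lambda_2M_2\Lambda_1^{-1})'\big]Q_2^{1/2}.$$
With $\Lambda=\operatorname{diag}(\Lambda_1,\Lambda_2)$, the bracket has squared norm $\ell(\Lambda K\Lambda^{-1})$. This is at least $\lambda_*$ by Lemma 4.3. If $q_k$ is the least eigenvalue of $Q_k$, we conclude that
$$\|\Delta\|^2\ge q_1q_2\lambda_*\ge c_1^2c_2^2\lambda_* .$$
This proves the general bound.

For Gaussian references, $c_k=\sigma_k=1$. If $\lambda=\lambda_*>0$, then $q_1=q_2=1$, and Lemma 6.1 gives the Gaussian factors. This proves (i).

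For $\mathrm U_d$, we have $g_0(r)\propto r^{1-d}$ on $(0,1)$. So $w=(r^2-r^{d-1})/(d-3)$ for $d\ne3$, and $w=r^2\log(1/r)$ for $d=3$. Evaluating $\kappa(\mathrm U_d)=3d\,(\int_0^1\sqrt w\,dr)^2$ gives $\omega(d)$.

For $d\le3$, clearly $\omega(d)>3/4$. The formula for $d\ge4$ equals $3/4$ at $a=0$. Since $(\log\Gamma)''(t)<1/(t-\frac12)$, its logarithmic derivative in $a$ is at least
$$\frac1{a+2/3}-2\log\frac{a+1}{a+1/2}\ \ge\ \frac1{a+2/3}-\frac1{\sqrt{(a+1)(a+1/2)}}\ >\ 0 .$$
Thus $\omega(d)>3/4$ for every $d$.

Finally, take standard Gaussian marginals and $M_1=M_2'$. The radial Brenier map has a scalar cross-covariance matrix and maximizes the trace. By the arithmetic–geometric mean inequality, it also maximizes the determinant. Here $A_k=B_k=b_kI$, with $b_k=E[\|F_k(X_k^*)\|\|X_k^*\|]/d_k$. Since $\|X_k^*\|/\sqrt{d_k}\to1$ in $L^2$, we have $\sqrt{d_k}\,b_k\to1/2$. So the ARE $\prod_k3d_kb_k^2$ tends to $9/16$ as $d_1,d_2\to\infty$. ∎

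**Proof of Theorem 4.5.** We use Gaussian marginals whose covariance is raised to $\Sigma_k$ by rare, remote contamination. A rank test cannot exploit many different contamination rates at once. This is akin to Janssen's (2000) observation that a test has substantial local power in only finitely many orthogonal directions.

Fix $\tau>0$ and matrices $0\prec V_k\prec\Sigma_k$. Constants $C$ depend only on $K,\Sigma,V,\tau$.

*Step 1: the marginals.* Omit the index $k$. For $\epsilon\in(0,1)$, let
$$X=Y+\xi\epsilon^{-1/2}Y^\dagger,$$
where $Y\sim N(0,V)$, $Y^\dagger\sim N(0,\Sigma-V)$ and $\xi\sim\mathrm{Bernoulli}(\epsilon)$ are independent. The law of $X$ is in $\mathcal F(\Sigma)$. Differentiating the convolution gives
$$y(X):=V\varphi(X)=E[Y\mid X],\qquad r(X):=X-y(X)=E[\xi\epsilon^{-1/2}Y^\dagger\mid X].$$
Both vectors are centered. Jensen's inequality gives $\operatorname{Cov}y\preceq V$ and
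$$\|y\|_{L^4}+\|r\|_{L^2}\le C,\qquad \|r\|_{L^{4/3}}\le C\epsilon^{1/4},\qquad \|r\|_{L^4}\le C\epsilon^{-1/4}. \tag{8}$$

With two such marginals, Lemma 4.1 applies to (3) with $G=K-I$. The score is the sum of the three terms
$$y_1'(V_1^{-1}M_1+M_2'V_2^{-1})y_2,\qquad y_1'V_1^{-1}M_1r_2+r_1'M_2'V_2^{-1}y_2,\qquad -\sum_k(\varphi_k'X_k-d_k). \tag{9}$$
The first has variance at most $\ell(K_V)$. The third is uncorrelated with the other two.

*Step 2: a coupling.* Fix $m\in\mathbb N$ and use the contamination rates $\epsilon^j$, $j=1,\dots,m$. Draw uniform permutations $\pi_1,\pi_2$. For each $j$ and $k$, draw an ordered sample from its null law. Take all of these independent.

Give observation $i$ of block $k$ the entry in position $\pi_k(i)$. By Proposition 2.2(i), this realizes $m$ null experiments with the same ranks, and so with the same value of $\psi^{(n)}$.

Let $G_n^j,H_n^j,R_n^j$ be the sums of the three terms in (9) over sample $j$, multiplied by $\tau n^{-1/2}$. The variable $R_n^j$ depends only on the ordered samples of experiment $j$.

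Let $a_{ki}$ stack the vectors $y_k^j$ and $r_k^j$, $j\le m$, evaluated at the respective $i$th observations. Put
$$Z_n=n^{-1/2}\sum_ia_{1i}a_{2i}',\qquad S_{kn}=n^{-1}\sum_ia_{ki}a_{ki}' .$$
Then $G_n^j$ and $H_n^j$ are fixed linear functions of $Z_n$, while $S_{kn}$ depends only on the ordered samples.

*Step 3: passage to the limit.* We use the combinatorial central limit theorem of Bolthausen (1984). If an array $(t_{il})$ has zero row and column sums and $v=(n-1)^{-1}\sum t_{il}^2$, then the Kolmogorov distance between $\sum_it_{i\pi(i)}$, with $\pi$ uniform, and $N(0,v)$ is at most an absolute constant times $n^{-1}v^{-3/2}\sum|t_{il}|^3$.

Apply it to $\langle\Theta,Z_n\rangle$, for a fixed matrix $\Theta$, given the ordered samples. Centering the $a_{ki}$ changes $Z_n$ by $o_P(1)$, and $n^{-1}\sum|t_{il}|^3=O_P(n^{-1/2})$. Small values of $v$ are handled by Chebyshev's inequality. So the conditional characteristic function of $Z_n$ is
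$$\exp\{-\tfrac12\operatorname{tr}(\Theta'S_{1n}\Theta S_{2n})\}+o_P(1).$$

By tightness, $(\psi^{(n)},Z_n,S_{1n},S_{2n},(R_n^j)_j)$ converges in law along a subsequence, to $(\psi_\infty,Z,S_1,S_2,(R^j)_j)$ say. Let $\mathcal G$ be the $\sigma$-field generated by $S_1,S_2$ and the $R^j$. Given $\mathcal G$, the matrix $Z$ is centered Gaussian with covariance $S_2\otimes S_1$. Also, $\psi_\infty$ is independent of $\mathcal G$, so $E[\psi_\infty\mid\mathcal G]\le\alpha$.

Now combine Hölder's inequality for empirical averages, the law of large numbers within each sample, and (8). Almost surely, all entries of $S_k$ are bounded by $C$. The entries of the $(r^j,y^l)$ blocks, for all $j,l$, and of the $(r^j,r^l)$ blocks, for $j\ne l$, are bounded by $C\epsilon^{1/4}$. For the latter, put the $L^{4/3}$ norm on the rarer contamination. Blocks involving a single $j$ equal their population values.

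Consequently, given $\mathcal G$, the limits $G^j,H^j$ are jointly Gaussian with variances at most $C$, and
$$\operatorname{Var}G^j\le\tau^2\ell(K_V),\qquad |\operatorname{Cov}(H^j,G^l)|+|\operatorname{Cov}(H^j,H^l)|\le C\epsilon^{1/4}\quad(j\ne l). \tag{10}$$

*Step 4: averaging over the rates.* For a centered Gaussian variable $W$, write $\mathcal E(W)=\exp(W-\frac12\operatorname{Var}W)$. The conditional variances of $G^j$ and $G^j+H^j$ are nonrandom, so this notation is unambiguous for them. By LAN and contiguity, the power in experiment $j$ converges along the subsequence to
$$p_j=E[\psi_\infty\,\mathcal E(R^j)\,\mathcal E(G^j+H^j)]=E[\psi_\infty\,L\,\mathcal E(G^j+H^j)],\qquad L=\prod_{l=1}^m\mathcal E(R^l).$$
The second equality holds because the $R^l$, $l\ne j$, are independent of each other and of $(\psi_\infty,R^j,G^j,H^j)$. Note that $L$ is $\mathcal G$-measurable and $EL=1$.

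Put $D_j=\mathcal E(G^j+H^j)-\mathcal E(G^j)$. Jointly Gaussian variables satisfy $E[\mathcal E(W)\mathcal E(\tilde W)]=\exp\operatorname{Cov}(W,\tilde W)$. So (10) gives $E[D_j^2\mid\mathcal G]\le C$, and $|E[D_jD_l\mid\mathcal G]|\le C\epsilon^{1/4}$ for $j\ne l$. Conditional Cauchy–Schwarz, applied to $m^{-1}\sum_jD_j$, yields
$$\frac1m\sum_jp_j\le\frac1m\sum_jE\Big[L\,E\big[\psi_\infty\mathcal E(G^j)\mid\mathcal G\big]\Big]+C(m^{-1}+\epsilon^{1/4})^{1/2}. \tag{11}$$

*Step 5: conclusions.* By the Neyman–Pearson lemma and (10), each inner expectation in (11) is at most $\Phi(\tau\sqrt{\ell(K_V)}-z_\alpha)$. Each $p_j$ is at least $\underline\beta(\psi,\tau)$. Let $m\to\infty$ and $\epsilon\to0$. Since $K_{tV}=K_V$ for $t>0$, the constraint $V\prec\Sigma$ does not affect $\inf_V\ell(K_V)=\lambda_*$. This proves (i).

For (ii), let $q$ be the chi-square critical value, so that $\beta(x^2)\ge\Phi(x-\sqrt q)$. Suppose that $\underline\beta(\psi,\tau)\ge\beta(\eta\tau^2\lambda_W)$ for all $\tau>0$. Then (i) gives
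$$\tau\sqrt{\eta\lambda_W}-\sqrt q\le\tau\sqrt{\lambda_*}-z_\alpha .$$
Letting $\tau\to\infty$ gives $\eta\le\varrho$. Theorem 4.4(i) shows that $\psi_{\rm vdW}$ attains $\varrho$.

For (iii), choose $a,b>0$ with $(a+b)^2=t$ and $4ab=\eta t$. Take $\tau=1$, $\Sigma=I$, $M_1=aN$ and $M_2=bN'$, where $\|N\|=1$. Then $\lambda_W=t$ and $\varrho=\eta$. Choose $V_k=v_kI$, with $v_k<1$ and $v_1/v_2=a/b$.

The subsequence of Step 3 does not depend on $N$, and $C$ is uniform in $N$. By sphericity, $G^j=\langle N,Z^j\rangle$, where, given $\mathcal G$, the matrix $Z^j$ has i.i.d. centered Gaussian entries of variance at most $4ab$.

Average (11) over $N$ uniform on the unit sphere. The average of $\mathcal E(G^j)$ is an increasing function of $\|Z^j\|$. The Neyman–Pearson lemma therefore bounds the averaged inner expectation by $\beta(4ab)=\beta(\eta t)$. Letting $m\to\infty$ and $\epsilon\to0$ gives the upper bound. Theorem 4.4(i) gives equality for $\psi_{\rm vdW}$. ∎

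**Proof of Proposition 4.6.** Let $Z\sim N(0,I_2)$, and let $v_1,v_2$ be unit vectors that are neither parallel nor orthogonal. Put $\Xi(z)=h_1(v_1'z)+h_2(v_2'z)$, where
$$h_1(t)=\cos t+\tfrac12e^{-1/2}t^2,\qquad h_2(t)=\sin(st)-se^{-s^2/2}t .$$
Then $E\nabla\Xi(Z)=0$ and $ED^2\Xi(Z)=0$. Since $h_1$ is even and $h_2$ is odd, cross terms vanish in
$$C:=E[\nabla\Xi\,\nabla\Xi']=\sum_ia_iv_iv_i',\qquad D:=E[(D^2\Xi)^2]=\sum_ib_iv_iv_i'.$$
Here $a_i$ and $b_i$ are the Gaussian mean squares of the first and second derivatives of $h_i$. As $s\to\infty$, $b_2/a_2\to\infty$. Fix $s$ with $b_2/a_2\ne b_1/a_1$, so that $DC\ne CD$.

For small $\epsilon>0$, put $B=(I-\epsilon^2C)^{1/2}$ and $X=BZ+\epsilon\nabla\Xi(Z)$. This is a bi-Lipschitz gradient of a convex function of $Z$, with bounded higher derivatives. Gaussian integration by parts shows that the law of $X$ is in $\mathcal F(I)$ and that $E[ZX']=B$. The Brenier map sends $X$ to $Z$, so
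$$A=E[(B+\epsilon D^2\Xi)^{-1}]=B^{-1}+\epsilon^2D+O(\epsilon^3).$$
The commutator of $A$ and $B$ equals that of $A-B^{-1}$ and $B-I$. Hence
$$AB-BA=-\tfrac12\epsilon^4(DC-CD)+O(\epsilon^5).$$
This matrix is antisymmetric, so it equals $\theta J$, where $J$ is the rotation by $\pi/2$. As $\epsilon\to0$, $\theta$ is nonzero and tends to zero.

Take $M_1=I$ and $M_2'=-e^{\theta J}$. Then $\lambda_W=\|I-e^{\theta J}\|^2\sim2\theta^2$. On the other hand, since $A,B\to I$,
$$\Delta=AB-Be^{\theta J}A=\theta(J-BJA)+O(\theta^2)=o(\theta).$$
So the ARE tends to zero. For $M_1=I$ and any rotation $M_2$, the matrix $K$ is orthogonal, hence normal, and $\varrho=1$. ∎

**Proof of Proposition 4.7.** Write $M=M_1=M_2'$. By Lemma 6.1,
$$\langle\Delta,M\rangle\ge c_1^2\operatorname{tr}(M'B_1^{-1}MB_2)+c_2^2\operatorname{tr}(M'B_1MB_2^{-1})\ge2c_1c_2\|M\|^2 .$$
The last step is the arithmetic–geometric mean inequality, applied entrywise in eigenbases of $B_1$ and $B_2$. Hence $\|\Delta\|^2\ge c_1^2c_2^2\lambda_W$, which is the lower bound.

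For sharpness, we first construct a law in $\mathcal F$ for which $A$ and $B$ are diagonal and $A_{11}B_{11}$ is arbitrarily close to $c^2$. Let $U\sim\mathrm U_d$. Truncating and smoothing $w^{-1/2}$ gives a smooth positive radial function $p$ with $E[1/p(U)]$ and $E[w(U)p(U)]$ both close to $c$. Put
$$\Psi_0(u)=\int_0^{u_1}(u_1-s)\,p(s,u_2,\dots,u_d)\,ds+\frac t2\sum_{i\ge2}u_i^2 .$$
For large $t$, the Hessian $H_0$ of $\Psi_0$ is positive definite on the closed unit ball. By the Schur complement formula, $(H_0^{-1})_{11}\to1/p$ uniformly there as $t\to\infty$.

Let $Y$ have a radial density whose square root is smooth and is positive exactly on $1<\|y\|<2$. Its radial Brenier map $F_0$ to $\mathrm U_d$ is smooth and bounded on $\mathbb R^d$, with $DF_0\succeq0$. For $\eta>0$, the map
$$S(y)=\nabla\Psi_0(F_0(y))+\eta y$$
is proper, and its Jacobian $H_0DF_0+\eta I$ has eigenvalues at least $\eta$. It is therefore a diffeomorphism, by Hadamard's theorem.

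The law of $X=S(Y)$ is thus in $\mathcal F$, and it is invariant under coordinate reflections. With $U=F_0(Y)$, we have $X=\nabla\Psi_0(U)+\eta F_0^{-1}(U)$, a gradient of a convex function of $U$. So the Brenier map of $X$ is $F_0\circ S^{-1}$. The matrices $A$ and $B$ are diagonal by symmetry, and
$$A=E\big[(H_0+\eta(DF_0)^{-1})^{-1}\big]\preceq E[H_0^{-1}],\qquad B_{11}=E[w(U)p(U)]+O(\eta).$$
This gives the required law. After rescaling, we may assume that $A_{11}=B_{11}$.

Use such a law $P_k$ in each block, and let $M$ have a single nonzero entry $M_{11}=1$. Then $\|\Delta\|^2$ is arbitrarily close to $4c_1^2c_2^2$.

It remains to standardize the covariances. Choose $s$ with $s^2I\succ\Sigma_k$ for both $k$, and replace $P_k$ by
$$(1-\epsilon)P_k+\epsilon N\big(0,\epsilon^{-1}\{s^2I-(1-\epsilon)\Sigma_k\}\big)\in\mathcal F(s^2I).$$
As $\epsilon\to0$, the densities converge in $W^{1,1}$ and in $L^1(\|x\|\,dx)$. The Brenier maps are bounded by one. They converge in $P_k$-probability, because cyclically monotone couplings are closed under weak limits and the limiting coupling is unique. Hence $A_k$ and $B_k$ converge. Dividing both blocks by $s$ leaves $\Delta$ unchanged and gives $\Sigma=I$ and $\lambda_W=4$. ∎
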